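\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\up}{|{+}\rangle}
\newcommand{\dn}{|{-}\rangle}

\begin{document}

\title{Greybody Factors for Four-Charge Black Holes:\\
Exact Decoupling and the Emission of Gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decouple the linearized bosonic equations of $N=8$ supergravity around
the static non-extremal black hole with four independent charges. For each
angular momentum $j\geq 2$ and each nonzero frequency, all $128$
polarizations obey separate second order equations, and none has a growing
mode. We use these equations to find the low energy absorption
cross-section of gravitons in closed form, for arbitrary charges and with
the mixing with photons and scalars included. In the dilute gas regime the
emission spectrum has the product form of an effective string. Near the BPS
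limit its conformal weights are $(j,j-1)$, rather than the values
$(j+1,j-1)$ obtained from an approximate spin-2 equation, and the rate is
parametrically larger.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The greybody factors of many black holes in string theory agree with
thermal correlation functions of an effective string~\cite{string}. An
operator with conformal weights $(h_R,h_L)$, on a string with inverse
temperatures $\beta_{R,L}$, gives an absorption cross-section proportional
to
\be
{\cal G}_{h_R,h_L}(\omega)=\left|
\frac{\Gamma(h_R+\frac{i\beta_R\omega}{4\pi})\,
\Gamma(h_L+\frac{i\beta_L\omega}{4\pi})}
{\Gamma(h_R)\,\Gamma(h_L)\,\Gamma(1+\frac{i\beta_H\omega}{2\pi})}
\right|^2,\qquad \beta_H=\tfrac12(\beta_R+\beta_L).
\label{eq:G}
\ee
Cveti\v{c} and Larsen~\cite{cl} found this form for minimally coupled
particles with spin around the static four-charge black hole. When the
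wavelength is large compared to the black hole, their result for gravitons
of angular momentum $j$ is
\be
\sigma^{\rm CL}_j=\sigma_j^{(0)}\,{\cal G}_{j+1,j-1},\qquad
\sigma^{(0)}_j=(2j+1)A\,(\mu\omega)^{2j}
\left[\frac{(j+2)!\,j!\,(j-2)!}{(2j+1)!\,(2j)!}\right]^2 .
\label{eq:cl}
\ee
Here $A$ is the horizon area and $\mu$ is the non-extremality parameter.
This formula rests on an approximate wave equation. The true graviton mixes
with four photons and three scalars in each parity, and the decoupling of
that system was left in~\cite{cl} as an open problem.

Several special cases have been solved. The Schwarzschild and
Reissner--Nordstr\"om perturbations are classical~\cite{rwz,chandra}.
Black holes with one gauge field and a dilaton were treated by Holzhey and
Wilczek~\cite{hw} and by Pope, Rohrer and Whiting~\cite{prw1}. The latter
authors then included an axion, and decoupled a supersymmetric truncation
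of the STU model around a black hole with one charge
parameter~\cite{prw2}. This is the closest precedent for our work. For
general Einstein--Maxwell--scalar theories one obtains master equations
that remain coupled~\cite{jrr}. Mixing was included in certain greybody
factors in~\cite{kk,gubser}, and a Teukolsky equation has been conjectured
for pairwise equal charges~\cite{conj}. Very recently the coupled
perturbations of the Kerr--Newman black hole were separated by
Hintz~\cite{hintz}, and those of the rotating three-charge black hole in
five dimensions by Zhou~\cite{zhou}, the latter by means of commuting
symmetry operators. We know of no such result for four independent charges
in four dimensions.

The purpose of this paper is to solve that problem for static black holes
and to compute the graviton greybody factors. The main results, which hold
for every $j\geq2$, are the following.
\begin{itemize}
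\item The $128$ bosonic polarizations of $N=8$ supergravity decouple
exactly at every frequency $\omega\neq0$. Eight master equations are
labelled by the roots of an explicit polynomial of degree eight. The others
follow from a matrix potential whose values at different radii commute.
All of them are mode stable.
\item At low energy, and for arbitrary charges, gravitons of each parity
have the cross-section $\sigma_j={\cal F}_j\,\sigma_j^{(0)}$. The factors
${\cal F}_j$ are elementary functions of the charges, given in
eqs.~\ref{eq:F}--\ref{eq:Fax}.
\item In the dilute gas regime near the BPS limit the axial parity
dominates, and eq.~\ref{eq:cl} is replaced by
\be
\sigma^{\rm ax}_j=\frac{2(4j^2-1)}{(j+1)(j+2)}
\left(\frac{\beta_L}{2\pi\mu}\right)^2\sigma_j^{(0)}\,{\cal G}_{j,j-1}.
\label{eq:main}
\ee
The right-moving weight is lower by one unit, and the prefactor is large
because $\beta_L\gg\mu$.
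\end{itemize}
The first statement is exact. The other two are leading order results of
matched asymptotic expansions, applied to the exact master equations.

Sec.~\ref{sec:bh} describes the background, and sec.~\ref{sec:sigma}
derives the coupled perturbation equations. They are decoupled in
sec.~\ref{sec:dec}. In sec.~\ref{sec:flux} we relate the master fields to
particles at infinity, and in sec.~\ref{sec:abs} we solve the scattering
problem. The results are collected in sec.~\ref{sec:results} and
interpreted in sec.~\ref{sec:micro}. Sec.~\ref{sec:end} lists what remains
open.

\section{The Black Hole Background}
\label{sec:bh}

The solution~\cite{bh} depends on $b=\mu/4>0$ and four boosts
$\delta_i\geq0$. We define
\be
q_i=b\cosh2\delta_i,\quad Q_i=b\sinh2\delta_i,\quad R_i=r+q_i,\quad
M=\tfrac14\sum_i q_i ,
\ee
\be
\Delta=r^2-b^2,\qquad P=\Sigma^2=\prod_iR_i,\qquad
p=\frac{P'}{P}=\sum_i\frac1{R_i},\qquad f=\frac{\Delta}{\Sigma}.
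\ee
A prime denotes $\partial_r$. In the duality frame where all charges are
magnetic, the fields that are excited have the Lagrangian
\be
{\cal L}=R-\tfrac12\sum_i(\partial\lambda_i)^2
-\tfrac14\sum_ie^{-2\lambda_i}F_i^2,\qquad \sum_i\lambda_i=0,
\label{eq:lag}
\ee
and the black hole is
\be
ds^2=-f\,dt^2+\frac{dr^2}{f}+\Sigma\,d\Omega^2,\qquad
e^{\lambda_i}=\frac{R_i}{\sqrt\Sigma},\qquad A_i=Q_i\cos\theta\,d\phi .
\ee
The horizon is at $r=b$. Its area is $A=4\pi\Sigma(b)=\frac12\mu\beta_H$,
and
\be
\beta_{R,L}=2\pi\mu\Big(\prod_i\cosh\delta_i\pm\prod_i\sinh\delta_i\Big).
\ee
Reversing the sign of one charge gives a solution with the same metric but
different couplings to the axions. We treat both families. The label
$\epsilon=-1$ denotes the one with a BPS extremal limit, and $\epsilon=+1$
the other.

We will often use the identities
\be
Q_i^2=\Delta-2rR_i+R_i^2,\qquad
\Delta p-2r=2r-4M+\sum_i\frac{Q_i^2}{R_i}.
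\label{eq:id}
\ee
Perturbations are proportional to $e^{-i\omega t}$ with $\omega\neq0$, and
have $j\geq2$. We abbreviate
\be
L=j(j+1),\qquad W=\frac{\omega^2P}{\Delta},\qquad
{\cal D}=\partial_r\Delta\partial_r+W-L .
\ee

\section{The Sigma-Model Formalism}
\label{sec:sigma}

By spherical symmetry it is enough to consider perturbations that do not
depend on $\phi$. Reduction along $\partial_\phi$, followed by dualization
of the vectors, turns the bosonic theory into three-dimensional gravity
coupled to a sigma model~\cite{bmg}. The target is $E_{8(8)}/SO(16)$ for
$N=8$ supergravity and $SO(4,4)/SO(4)^2$ for its STU truncation. Axial
sigma models have been used for black hole stability before, for example
in~\cite{mg}.

The background takes values in the totally geodesic submanifold
$[SL(2)/SO(2)]^4$, whose coordinates are
\be
\chi_i=A_{i\phi},\qquad y_i=e^{\lambda_i}\sqrt{g_{\phi\phi}} .
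\ee
Their background values are $\chi_i=Q_i\cos\theta$ and
$y_i=R_i\sin\theta$. Under the four $SL(2)$ factors,
\be
{\bf 248}=\bigoplus_i{\bf 3}_i\ \oplus\ ({\bf 2},{\bf 2},{\bf 2},{\bf 2})
\ \oplus\ 8\bigoplus_{i<l}({\bf 2}_i,{\bf 2}_l)\ \oplus\ 28\times{\bf 1}.
\label{eq:248}
\ee
The four terms contain $8$, $8$, $96$ and $16$ coset directions. The first
is the polar sector, made of one graviton polarization, four photon
polarizations and three dilatons. The second is the axial sector, with the
opposite polarizations and three axions. The last two are the fields
outside the STU model.

\paragraph{The polar sector:}
The matter equations and the equation for $R_{\phi\phi}$ are equivalent to
\be
\Box\ln y_i+y_i^{-2}(\nabla\chi_i)^2=0,\qquad
\nabla\cdot(y_i^{-2}\nabla\chi_i)=0,
\label{eq:wm}
\ee
with four-dimensional derivatives. Let $Y(\theta)$ be the spherical
harmonic. In Regge--Wheeler gauge the traceless angular Einstein equation
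identifies the $tt$ and $rr$ perturbations, so that
\be
ds^2=-f(1-HY)dt^2+\frac{2\dot NY}{f}dt\,dr+\frac{1+HY}{f}dr^2
+\Sigma(1+KY)d\Omega^2 .
\ee
We write $\delta\ln y_i=u_iY$ and
$\delta\chi_i=v_i\sin\theta\,\partial_\theta Y$, which implies
$K=\frac12\sum_iu_i$. The $tr$, $t\theta$ and $r\theta$ Einstein equations
are
\begin{align*}
2K'+(p-\Delta'/\Delta)K-\tfrac12pH-LN/\Delta&=-\sum_i\lambda_i'u_i,\\
N'-H-K&=-\sum_iQ_iv_i/R_i^2,\\
WN/\Delta+(H-K)'+Hf'/f&=\sum_i\big(\lambda_i'u_i-Q_iv_i'/R_i^2\big),
\end{align*}
where $\lambda_i'=1/R_i-p/4$. Set $\alpha=\Delta(K-H)$ and $B=\alpha'-WN$.
The linearization of eq.~\ref{eq:wm} and the three Einstein equations then
read
\begin{align}
&\Big({\cal D}-\frac{2Q_i^2}{R_i^2}\Big)u_i+\frac{2LQ_i}{R_i^2}v_i
+\frac{B}{R_i}-\frac{\alpha}{R_i^2}=0,\label{eq:a}\\
&{\cal D}v_i-\frac{2\Delta}{R_i}v_i'+2Q_iu_i=0,\label{eq:b}\\
&LN=\sum_i\Big(\Delta u_i'-ru_i+\frac{\Delta u_i}{R_i}\Big)
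+\frac{p\alpha}{2},\label{eq:c}\\
&N'=\sum_i\Big(u_i-\frac{Q_iv_i}{R_i^2}\Big)-\frac{\alpha}{\Delta},
\label{eq:d}\\
&B=\sum_i\Big(ru_i-\frac{\Delta u_i}{R_i}
+\frac{\Delta Q_iv_i'}{R_i^2}\Big)+\frac{p\alpha}{2}.\label{eq:e}
\end{align}
These imply the remaining field equations. The $\theta$ and $t$ components
of the Bianchi identity give the angular trace and the $tt$ component of
the Einstein equations. The equation for $R_{\phi\phi}$, which is the sum
of eqs.~\ref{eq:a}, then gives the $rr$ component.

\paragraph{The other sectors:}
A fluctuation $\xi$ normal to a totally geodesic submanifold does not
perturb the three-dimensional metric at first order. Let $S_i^z,S_i^\pm$
generate the $i$th $SL(2)$. The background current is
\be
J=dV\,V^{-1}=\sum_i\frac{S_i^+d\chi_i-S_i^zdy_i}{y_i},\qquad
V=\prod_iy_i^{-S_i^z}e^{\chi_iS_i^+}.
\ee
If $J_{\mathfrak k}$ and $J_{\mathfrak p}$ are its compact and noncompact
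parts, the second variation of the sigma-model Lagrangian is
\be
|d\xi-[J_{\mathfrak k},\xi]|^2+|[J_{\mathfrak p},\xi]|^2=|d\xi-[J,\xi]|^2 .
\ee
Each of the last three terms in eq.~\ref{eq:248} is built from products of
four, two or no spin-$\frac12$ representations. On any one product we
define, summing over the spins present,
\be
k=\sum_iS_i^z,\qquad h=\sum_i\frac{S_i^z}{R_i},\qquad
e=\sum_i\frac{Q_iS_i^+}{R_i}.
\ee
The quadratic action is then
\be
\int dt\,dr\,d\theta\,\sin\theta\Big[\frac{P}{\Delta}|\dot\xi|^2
-\Delta|\xi'+h\xi|^2-|(\partial_\theta+k\cot\theta+e)\xi|^2\Big].
\label{eq:act}
\ee
Components with $|k|=2,1,0$ describe the graviton, vectors and scalars.

The components of $\dot\xi$ are perturbed four-dimensional field strengths.
In the partial wave $j$ they are therefore proportional to the normalized
associated Legendre functions $d_k(\theta)$, which obey
$d_{-k}=(-1)^kd_k$ and
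\be
(\partial_\theta+k\cot\theta)d_k=\ell_k\,d_{k-1},\qquad
\ell_k=\sqrt{(j+k)(j-k+1)} .
\ee
Inserting $\xi=d_k\psi(r)$ in the action separates the variables:
\be
(\Delta\psi')'+(W-U)\psi=0,\qquad
U=\Delta h^2-(\Delta h)'+(\ell_k+e^T)(\ell_k+e).
\label{eq:ax}
\ee
Introduce $C_i=\ell_kS_i^++S_i^-\ell_k$ and
$I^\pm_{il}=S_i^+S_l^-\pm S_i^-S_l^+$. Since
$(\Delta/R_i)'=1-Q_i^2/R_i^2$, we have
\be
U=L-k^2+\Delta h^2+\sum_i\Big(\frac{Q_i^2}{2R_i^2}+\frac{Q_iC_i}{R_i}\Big)
+\sum_{i<l}\frac{Q_iQ_l}{R_iR_l}I^+_{il}.
\label{eq:U}
\ee

Finally $\xi$ must be noncompact. The Cartan involution acts on each spin
as $S^+-S^-$, up to an overall sign. Because $d_{-k}=(-1)^kd_k$, this
restricts $\psi$ to an eigenspace of the operator $\Theta$ that exchanges
$\up$ and $\dn$ on every spin. By eq.~\ref{eq:U}, $\Theta$ commutes with
$U$. In the axial sector the two eigenspaces are exchanged by reversing one
charge, and the correct choice is $\Theta=\epsilon$. Indeed, for equal
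charges it is $\Theta=-1$ that leaves only a graviton and a photon in the
multiplet of total spin two, as the truncation to pure $N=2$ supergravity
requires.

\section{Decoupled Field Equations}
\label{sec:dec}

\paragraph{The polar master equation:}
Let $z$ and $c$ be constants that satisfy
\be
\Delta_zp_z=2(z-c),\qquad c\,p_z=-2L,
\label{eq:zc}
\ee
where the subscript means evaluation at $r=z$. These conditions imply
\be
c^2-zc=L\Delta_z .
\label{eq:quad}
\ee
Eliminating $c$ shows that $z$ is a root of
\be
{\cal O}(r)=4LP^2+\Delta'PP'-\Delta P'^2 .
\label{eq:oct}
\ee
Put $x=r-z$ and $Z_i=z+q_i$. The master equation is
\be
x^2\Big(\frac{\Delta\Phi'}{x^2}\Big)'
+\Big(\frac{\omega^2P}{\Delta}-L+\frac{2c}{x}\Big)\Phi=0 .
\label{eq:master}
\ee
In terms of $\Pi=\Delta\Phi'$ and $G=(\Pi-c\Phi)/x$ it reads
${\cal D}\Phi=2G$. Each of its solutions gives a solution of
eqs.~\ref{eq:a}--\ref{eq:e}, namely
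\be
\begin{aligned}
v_i&=-\frac{Q_i\Phi}{Z_i},&\qquad
u_i&=\frac{G-\Pi/R_i}{Z_i}=\frac{G-c\Phi/Z_i}{R_i},\\
xN&=2\Pi+(\Delta p-2r)\Phi,&
x\alpha&=2\omega^2P\Phi+2r\Pi-2\Delta G .
\end{aligned}
\label{eq:rec}
\ee

To verify this we first record four consequences of the master equation:
\begin{align}
xG'&=G-(W-L)\Phi-c\Phi',\label{eq:i1}\\
\alpha&=-2\Delta G'+2rG-2c(G-\Phi)+2L(r+z)\Phi,\label{eq:i2}\\
x{\cal D}G&=2(r-c)G+(2Lr-\omega^2P')\Phi,\label{eq:i3}\\
xB&=2(c-z)G+(\omega^2P'-2Lz)\Phi .\label{eq:i4}
\end{align}
The first is the derivative of $xG=\Pi-c\Phi$. The second, multiplied by
$x$, follows from the first, eq.~\ref{eq:quad} and
$(r+z)x=\Delta-\Delta_z$. The third is obtained by multiplying the first by
$\Delta$ and differentiating. The fourth is obtained by differentiating
$x\alpha$ and using the second. The last two combine to give
\be
B=2L\Phi+2G-{\cal D}G .
\label{eq:i5}
\ee
In addition, the second identity in eq.~\ref{eq:id}, evaluated at $r$ and
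at $z$, gives
\be
N=2(G+\Phi)+\sum_iQ_iv_i/R_i .
\label{eq:N}
\ee

Eq.~\ref{eq:b} is immediate from the first form of $u_i$. For
eq.~\ref{eq:a} we use the second form, and the identity
\[
\Big({\cal D}-\frac{2Q_i^2}{R_i^2}\Big)\frac{g}{R_i}
=\frac{{\cal D}g-2g}{R_i}-\frac{2\Delta g'-2rg}{R_i^2},
\]
which holds for any function $g$. Take $g=-c\Phi/Z_i$ and add the term
containing $v_i$. With $Q_i^2=\Delta_z-2zZ_i+Z_i^2$, the part proportional
to $1/Z_i$ cancels by eq.~\ref{eq:quad}, and what remains is
\[
-\frac{2L\Phi}{R_i}+\frac{-2c(G-\Phi)+2L(r+z)\Phi}{R_i^2}.
\]
Now add the contribution of $g=G$ and the terms $B/R_i-\alpha/R_i^2$. The
coefficient of $1/R_i$ vanishes by eq.~\ref{eq:i5}, and that of $1/R_i^2$
by eq.~\ref{eq:i2}.

For the Einstein equations we need $\sum_i1/(Z_iR_i)=(p_z-p)/x$. The
summand in eq.~\ref{eq:c} is
$Z_i^{-1}[\Delta G'-rG+(\frac12x\alpha-L\Delta\Phi)/R_i]$. By
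eqs.~\ref{eq:i2} and~\ref{eq:zc} the right side is therefore
\[
p_z\Big[-c(G-\Phi)-\frac{L\Delta_z\Phi}{x}\Big]+\frac{L\Delta p\,\Phi}{x}
=L\Big[2G+\frac{\Delta p-2r+2c}{x}\Phi\Big]=LN .
\]
With eq.~\ref{eq:N}, eq.~\ref{eq:d} becomes
\[
2\Delta G'+2\Pi+\alpha=\sum_iZ_i^{-1}\big[\Delta G+(R_i-2r)\Pi\big],
\]
and both sides equal $4\Pi+2(z-c)G+2L(r+z)\Phi$. The summand in
eq.~\ref{eq:e} is $Z_i^{-1}[rG-\Pi+(r\Pi-\Delta G)/R_i]$. Thus $x$ times
the right side is $p_z(zc\Phi-\Delta_zG)+\omega^2P'\Phi$, which agrees with
eq.~\ref{eq:i4}. All five equations are satisfied.

\paragraph{The eight polar channels:}
Assume for now that the $\delta_i$ are distinct and nonzero. The polynomial
${\cal O}$ has degree eight and leading coefficient $4(L-2)>0$. It is
negative at the four zeros of $P$, where $\Delta=Q_i^2$, and positive at
the three zeros of $P'$. Hence it has eight simple real roots $z_a$.

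All the roots are negative, so eq.~\ref{eq:master} is regular outside the
horizon. Indeed, $z\geq0$ would give $p_z>0$ and $c<0$. For $z\leq b$ this
contradicts $2c=2z-\Delta_zp_z\geq0$. For $z>b$ we have $p_z\leq4/(z+b)$,
so $-c\leq z-2b$ and $2L=-cp_z<4$, which is again impossible.

To project on the channels, define for any polar perturbation
\[
w_i=\tfrac12N-\tfrac12\sum_lQ_lv_l/R_l-R_iu_i,\qquad
\bar w=\tfrac14\sum_iw_i,
\]
\be
X=\Big(-2\sqrt{\tfrac{L}{L-2}}\,\bar w,\ \ w_i-\bar w,\ \ \sqrt L\,v_i\Big).
\label{eq:X}
\ee
This vector has $1+3+4$ independent components. The solution
eq.~\ref{eq:rec} for the root $z_a$ has $w_i=(1+c_a/Z_{ia})\Phi_a$. It
therefore has $X=E_a\Phi_a$, with the \emph{constant} vector
\be
E_a=\Big(\sqrt{L(L-2)},\ \ \frac{c_a}{Z_{ia}}+\frac L2,\ \
-\frac{\sqrt L\,Q_i}{Z_{ia}}\Big).
\label{eq:E}
\ee
These vectors are mutually orthogonal. For $a\neq a'$ let
$\tau=(c_a-c_{a'})/(z_a-z_{a'})$. Partial fractions and
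eqs.~\ref{eq:id} and~\ref{eq:zc} give
\be
E_a\cdot E_{a'}=-2L+\sum_i\frac{c_ac_{a'}+LQ_i^2}{Z_{ia}Z_{ia'}}
=-2L-2L\tau+L(2+2\tau)=0 .
\ee
We have thus constructed $16$ independent solutions, and the master fields
are recovered as $\Phi_a=E_a\cdot X/|E_a|^2$.

There are no other solutions. Suppose that $u_i,v_i,u_i',v_i'$ all vanish
at some radius. At that point eqs.~\ref{eq:c} and~\ref{eq:e} give
$LN=B=p\alpha/2$. The derivative of eq.~\ref{eq:c}, combined with
eqs.~\ref{eq:a} and~\ref{eq:d}, then gives
\[
\alpha\Big[\frac L\Delta+\frac12\sum_i\frac1{R_i^2}-\frac{p^2}{4}
+\frac{Wp^2}{4L}\Big]=0 .
\]
The bracket tends to $4\omega^2/L\neq0$ at infinity. If the radius is large
enough, $\alpha=N=0$ there, and the solution vanishes identically. The
space of solutions therefore has dimension at most $16$.

Equal or vanishing charges follow by continuity. The constants $z_a,c_a$
stay bounded, so along a subsequence they converge, as do the unit vectors
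$\hat E_a=E_a/|E_a|$. After $\Phi_a$ is rescaled by $1/|E_a|$,
eqs.~\ref{eq:rec}, \ref{eq:N} and~\ref{eq:X} express the fields
continuously in terms of these quantities. The limit again gives eight
orthogonal channels, with $z_a\leq0$. The bound on the dimension holds for
all charges.

\paragraph{The commuting potentials:}
The other $120$ polarizations decouple because
\be
[U(r),U(\tilde r)]=0\qquad\mbox{for all }r,\tilde r .
\label{eq:comm}
\ee
By continuity it is enough to prove this for distinct $q_i$. The partial
fraction expansion of eq.~\ref{eq:U} is
\be
U=L+\sum_i\Big(\frac{3Q_i^2}{4R_i^2}+\frac{{\cal H}_i}{R_i}\Big),\qquad
{\cal H}_i=-\frac{q_i}{2}+Q_iC_i+T_i,
\label{eq:H}
\ee
\[
T_i=\sum_{l\neq i}\frac{2Q_i^2S_i^zS_l^z+Q_iQ_lI^+_{il}}{q_l-q_i}.
\]
The residues ${\cal H}_i$ are spin Hamiltonians of the type introduced by
Gaudin~\cite{gaudin}. The commutator $[{\cal H}_i,{\cal H}_l]$ has three
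parts.

First, $[C_i,C_l]=(\ell_k^2-\ell_{k+1}^2)I^-_{il}=2kI^-_{il}$.

Second, $T_i$ commutes with $k$, and
\[
Q_l[T_i,S_l^+]=\frac{2Q_iQ_l\,(Q_iS_i^zS_l^+-Q_lS_i^+S_l^z)}{q_l-q_i}
\]
is symmetric in $i$ and $l$. This relation and its transpose show that the
terms containing one $C$ and one $T$ cancel.

Third, in $[T_i,T_l]$ the terms that involve only the spins $i$ and $l$
commute. For a third spin $m$ we use $[S_i^z,I^+_{il}]=I^-_{il}$ and
$[I^+_{im},I^+_{ml}]=-2S_m^zI^-_{il}$. The coefficient of $S_i^zI^-_{lm}$
is
\[
2Q_i^2Q_lQ_m\Big[\frac1{q_m-q_l}\Big(\frac1{q_l-q_i}-\frac1{q_m-q_i}\Big)
-\frac1{(q_l-q_i)(q_m-q_i)}\Big]=0,
\]
and that of $S_l^zI^-_{im}$ vanishes in the same way. The coefficient of
$S_m^zI^-_{il}$ is
\[
\frac{2Q_iQ_l}{(q_m-q_i)(q_m-q_l)}
\Big[\frac{Q_l^2(q_m-q_i)-Q_i^2(q_m-q_l)}{q_l-q_i}-Q_m^2\Big]=-2Q_iQ_l,
\]
because $Q_i^2=q_i^2-b^2$. Since $(S_i^z+S_l^z)I^-_{il}=0$, the sum over
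$m$ is $[T_i,T_l]=-2Q_iQ_lkI^-_{il}$. This cancels the first part and
proves eq.~\ref{eq:comm}.

The real symmetric matrices $U(r)$ and $\Theta$ thus have a common
orthonormal eigenbasis, independent of $r$ and $\omega$. In that basis
eq.~\ref{eq:ax} is a set of scalar equations. For distinct $q_i$ their
potentials are given by eq.~\ref{eq:H}, with each ${\cal H}_i$ replaced by
its eigenvalue.

\paragraph{Mode stability:}
Consider a master field that is ingoing at the horizon and outgoing at
infinity. For real $\omega\neq0$ it vanishes by conservation of flux. For
${\rm Im}\,\omega>0$ it decays at both ends, and eq.~\ref{eq:master} gives
\be
\omega^2\int_b^\infty\frac{P|\Phi|^2}{\Delta x^2}dr
=\int_b^\infty\Big[\Delta|\Phi'|^2+\Big(L-\frac{2c}{x}\Big)|\Phi|^2\Big]
\frac{dr}{x^2}.
\ee
The right side is positive. To see this, note that the polynomial
$t^2-zt-L\Delta_z$ increases for $t>0$ and vanishes at $t=c$. At
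$t=\frac12L(b-z)$ it equals $\frac14L(b-z)[(L+4)b-(L-2)z]>0$. Hence
$2c<L(b-z)\leq Lx$. It follows that $\omega^2\geq0$, which contradicts
${\rm Im}\,\omega>0$. The same argument applies to eq.~\ref{eq:ax}, where
the right side is $\int(\Delta|\psi'+h\psi|^2+|(\ell_k+e)\psi|^2)dr$.

\section{The Flux Factors}
\label{sec:flux}

At large $r$ a polar master field behaves as $\Phi\sim e^{\pm i\omega r_*}$,
where $dr_*=dr/f$. The Regge--Wheeler fields grow there. The growth is
removed by the diffeomorphism with components $-\Sigma\nabla^a(\Phi/r)\,Y$
in the $(t,r)$ plane and $(\Phi/r)D^AY$ on the unit sphere. By
eq.~\ref{eq:rec} the radiation fields are then, in an orthonormal frame,
\be
h^{\rm TT}_{AB}=\frac{2\Phi}{r}Y_{AB},\qquad
\delta\lambda_i=-\frac{w_i-\bar w}{r}Y,\qquad
\delta A_{i\hat\phi}=\frac{v_i}{r}\partial_\theta Y .
\ee
Here $Y_{AB}$ is the traceless part of $D_AD_BY$. If $\int Y^2=1$, then
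$\int(\partial_\theta Y)^2=L$ and $\int Y_{AB}Y^{AB}=\frac12L(L-2)$. The
kinetic term of the graviton in eq.~\ref{eq:lag} is
$-\frac14(\partial h^{\rm TT})^2$. Thus the three entries of $X$ in
eq.~\ref{eq:X} are, up to signs, the canonically normalized amplitudes of
the graviton, the dilatons and the photons.

A polar graviton is therefore represented by the unit vector
$\hat g=(1,0,0)$. In the axial sector the action eq.~\ref{eq:act} is
already canonical, and the graviton is
\be
\hat g=\tfrac1{\sqrt2}(1+\epsilon\Theta)\,|{+}{+}{+}{+}\rangle .
\ee
In either sector let $\hat E_a$ be the orthonormal basis of channels, and
let ${\cal T}_a(\omega)$ be the transmission probability of the $a$th
master equation. The cross-section for gravitons of that parity is exactly
\be
\sigma_j=\frac{\pi(2j+1)}{\omega^2}\sum_{a=1}^8(\hat g\cdot\hat E_a)^2\,
{\cal T}_a(\omega).
\label{eq:sum}
\ee
The weights do not depend on the frequency. Photons and scalars are treated
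by replacing $\hat g$ with the corresponding unit vector. Each parity is
emitted at the rate $\sigma_j(e^{\beta_H\omega}-1)^{-1}d^3k/(2\pi)^3$, and
a graviton of definite helicity has the average of the two cross-sections.

\section{The Absorption Cross-section}
\label{sec:abs}

We set $\psi_a=\Phi_a/x$ in the polar sector, so that every channel has the
conserved flux $\Delta\,{\rm Im}(\bar\psi_a\psi_a')$. At low energy the
wave function for $r\ll1/\omega$ is the static solution that is regular at
the horizon. Normalize it by $\psi_a\sim r^j$. It matches a spherical
Bessel function with incoming amplitude $(2j+1)!!/(2\omega^{j+1}r)$, while
the flux into the horizon is $\omega\Sigma(b)\psi_a(b)^2$. Hence
\be
{\cal T}_a\simeq\frac{A\,\omega^{2j+2}}{\pi[(2j+1)!!]^2}\,\psi_a(b)^2 .
\label{eq:low}
\ee
Eq.~\ref{eq:sum} becomes $\sigma_j={\cal F}_j\sigma_j^{(0)}$, with
\be
{\cal F}_j=\frac1{\psi_0^2}\sum_a(\hat g\cdot\hat E_a)^2\psi_a(b)^2,\qquad
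\psi_0=(2b)^j\frac{(j+2)!\,(j-2)!}{(2j)!}.
\label{eq:Fdef}
\ee
Both sums can be evaluated without finding the individual channels.

\paragraph{The static polar solution:}
Let $F$ be the Legendre polynomial $P_j(r/b)$, rescaled so that
$F\sim r^j$. Then $(\Delta F')'=LF$ and $F(b)=(2b)^jj!^2/(2j)!$. Consider
\be
\Phi=(zr-b^2)F+\frac{c-z}{L}\Delta F' .
\ee
Eq.~\ref{eq:quad} gives $G=crF+z\Delta F'$, and one more derivative gives
$\Pi'-L\Phi=2G$. This is therefore the regular static solution. Its leading
coefficient is $(c+jz)/(j+1)$, and $(c+jz)(c-(j+1)z)=-Lb^2$. After
normalization,
\be
\psi_a(b)=\frac{F(b)}{jb}\,\big[c_a-(j+1)z_a\big].
\ee
The bracket is linear in $E_a$. Eqs.~\ref{eq:id} and~\ref{eq:zc} give
\[
\sum_i\frac{Q_i^2}{Z_i}=4M-2z-2c,\qquad
\sum_iq_i\Big(\frac c{Z_i}+\frac L2\Big)=4c+2L(z+M),
\]
and so $(j-1)[c_a-(j+1)z_a]=D\cdot E_a$, where
\be
D=\Big(\frac{(j+1)(j+2)M}{\sqrt{L(L-2)}},\ \ -\frac{q_i-M}{2},\ \
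\frac{(j+1)Q_i}{2\sqrt L}\Big).
\ee
The weights are $(\hat g\cdot\hat E_a)^2=L(L-2)/|E_a|^2$. Completeness of
the $\hat E_a$ then gives
\be
{\cal F}^{\rm pol}_j=\frac{L(L-2)\,|D|^2}{b^2(j+1)^2(j+2)^2}.
\label{eq:FD}
\ee

\paragraph{The static axial solution:}
Here the sum in eq.~\ref{eq:Fdef} is $|\psi(b)|^2$, where $\psi$ is the
regular vector solution with $\psi\sim r^j\hat g$. Put
\[
\psi=nP^{-1/2}\eta,\qquad n=\sqrt{(j+k)!\,(j-k)!},\qquad g=h+\tfrac12p .
\]
We replace $U$ in eq.~\ref{eq:ax} by the equal matrix $\Theta U\Theta$. The
static equation then becomes
\be
\big[(j+k+1+e)(j-k+e^T)-(\partial_r+g-p)\Delta(\partial_r-g)\big]\eta=0 .
\label{eq:stat}
\ee
It is solved by a Rodrigues formula,
\be
\eta=\partial_r^{\,j-2}\big[\Delta^{j-2}\,\Omega(r)\big],\qquad
\Omega(w)=\bigotimes_i\big[(w+q_i)\up-Q_i\dn\big].
\label{eq:rod}
\ee

To prove this let $\zeta=w-r$ and
${\cal K}=\zeta^{-1}[\Delta(w)\partial_w-\Delta g]$, where functions
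without an argument are evaluated at $r$. One spin at a time,
eq.~\ref{eq:id} gives
\begin{align*}
(e^T-k)\,\Omega(w)&=[\zeta(g-p)-2]\,\Omega(w),\\
(e+k)\,\Omega(w)&=({\cal K}-2)\,\Omega(w),\\
\zeta[e,g]\,\Omega(w)&=[{\cal K}-(\Delta g)']\,\Omega(w).
\end{align*}
The operator in eq.~\ref{eq:stat}, applied to
$\Delta(w)^{j-2}\zeta^{1-j}\Omega(w)$, therefore gives
$\Delta(w)^{j-2}\zeta^{1-j}$ times
\[
\Big\{\Big(\frac{j-1}{\zeta}+g-p\Big)\Delta(w)\partial_w
+(j-1)\Big[j-2-\frac{2r}{\zeta}-\frac{j\Delta}{\zeta^2}
+(g-p)\Big(\zeta-\frac\Delta\zeta\Big)\Big]\Big\}\Omega(w).
\]
Since $\Delta(w)=\Delta+2r\zeta+\zeta^2$, the product is the total
derivative
\[
\partial_w\Big\{\Delta(w)^{j-1}\zeta^{1-j}
\Big(\frac{j-1}{\zeta}+g-p\Big)\Omega(w)\Big\}.
\]
Integration around $w=r$ proves eq.~\ref{eq:rod}.

At infinity $P^{-1/2}\eta\sim\frac{(2j)!}{(j+2)!}r^j|{+}{+}{+}{+}\rangle$.
At $r=b$ all the derivatives must act on $\Delta^{j-2}$. After projection
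on $\Theta=\epsilon$ the normalized solution has
\be
\psi(b)=\psi_0\,\frac{1+\epsilon\Theta}{\sqrt2}\,
\frac{n}{\sqrt{(j+2)!\,(j-2)!}}
\bigotimes_i\big[\cosh\delta_i\up-\sinh\delta_i\dn\big].
\label{eq:hor}
\ee

\paragraph{The dilute gas regime:}
Let $q_1,q_2,q_3\to\infty$ at comparable rates, with $b$, $\delta_4$ and
$\varpi^2=\omega^2q_1q_2q_3$ fixed. Then $\beta_{R,L}\,\omega$ stay finite,
and $\beta_{R,L}/\beta_H\to1\pm\tanh\delta_4$. In the range
$b\ll r\ll1/\omega$ we have $W\ll1$, so each channel is described there by
the growing static solution. Only its amplitude is affected by the horizon
region $r\sim b$.

In that region each master equation has a finite limit, with
$W\to\varpi^2R_4/\Delta$. For the polar channels this follows from
eq.~\ref{eq:quad}, which keeps $c/x$ bounded. Let $\kappa_a(\omega)$ be the
coefficient of the growing power of $r$ in the ingoing solution of the
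limiting equation, with unit amplitude at the horizon. Then
eq.~\ref{eq:low} is multiplied by $|\kappa_a(0)/\kappa_a(\omega)|^2$. This
factor is finite, since a solution with $\kappa_a=0$ would be a multiple of
the real decaying solution and could carry no flux. Now
eqs.~\ref{eq:FD} and~\ref{eq:hor} give
${\cal F}_j^{\rm pol}\sim(q_1/b)^2$ and ${\cal F}_j^{\rm ax}\sim(q_1/b)^3$.
At leading order only the axial sector matters.

Write $R,q,Q,\delta$ for $R_4,q_4,Q_4,\delta_4$, and let ${\bf S}$ be the
sum of the first three spins. The limit of eq.~\ref{eq:U} is
\be
U={\cal N}^2-\frac14+\frac{Q{\cal N}-\frac12q}{R}+\frac{3Q^2}{4R^2},\qquad
{\cal N}=(\ell_k+{\bf S}^-)S_4^++S_4^-(\ell_k+{\bf S}^+).
\label{eq:Ulim}
\ee
The constant term is checked on states with $S_4^z=\frac12$, where
${\cal N}^2=(\ell_k+{\bf S}^-)(\ell_k+{\bf S}^+)$, and it follows on the
others from the symmetry $\Theta$. The horizon vector eq.~\ref{eq:hor}
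becomes parallel to
\be
n\,\big(\up-\dn\big)^{\otimes3}\otimes\big(\up-\epsilon\dn\big).
\label{eq:vec}
\ee
This is an eigenvector of ${\cal N}$. Indeed
\[
n^{-1}{\cal N}n=S_4^+(j+\tfrac12-{\bf S}^z+{\bf S}^-)
+S_4^-(j+\tfrac12+{\bf S}^z+{\bf S}^+),
\]
and both $S^--S^z$ and $S^++S^z$ have the eigenvalue $-\frac12$ on
$\up-\dn$. The sum over channels thus collapses to
\be
{\cal N}=-\epsilon\,(j-1).
\label{eq:Nval}
\ee

\paragraph{The horizon region:}
It remains to solve eq.~\ref{eq:ax} with the potential eq.~\ref{eq:Ulim}
and ${\cal N}=\pm\nu$, where $\nu\geq1$. Let $F$ now obey the scalar
equation
\be
(\Delta F')'+\big[\varpi^2R/\Delta-\nu(\nu-1)\big]F=0,
\ee
and put $y=\Delta F'+sF$ with $s=\nu(R\mp Q)$. Then
\[
\Delta y'=sy-\big[\varpi^2+2\nu^2(q\mp Q)\big]RF .
\]
Eliminating $F$ gives
$R(\Delta y'/R)'+(\varpi^2R/\Delta-\nu^2\mp\nu Q/R)y=0$, which is the
required equation for $\psi=y/\sqrt R$.

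The ingoing solution for $F$ is the usual hypergeometric
function~\cite{cl}. With $\rho=(r-b)/(r+b)$,
\[
F=\rho^{-\frac{i\beta_H\omega}{4\pi}}(1-\rho)^\nu\,
{}_2F_1\big(\nu-\tfrac{i\beta_R\omega}{4\pi},\,
\nu-\tfrac{i\beta_L\omega}{4\pi};\,1-\tfrac{i\beta_H\omega}{2\pi};\,\rho\big).
\]
At large $r$,
\[
y\simeq(2\nu-1)\,rF\simeq 2b\,
\frac{\Gamma(2\nu)\,\Gamma(1-\frac{i\beta_H\omega}{2\pi})}
{\Gamma(\nu-\frac{i\beta_R\omega}{4\pi})\,
\Gamma(\nu-\frac{i\beta_L\omega}{4\pi})}\Big(\frac r{2b}\Big)^{\nu}.
\]
At the horizon
$y/F=2be^{\mp\delta}\cosh\delta\,(\nu-i\beta_{R,L}\,\omega/4\pi)$, with
$\beta_R$ for the upper sign. Division by this factor raises the argument
of one $\Gamma$-function by one. Therefore
\be
\Big|\frac{\kappa(0)}{\kappa(\omega)}\Big|^2=
\begin{cases}
{\cal G}_{\nu+1,\nu}(\omega),&{\cal N}=+\nu,\\
{\cal G}_{\nu,\nu+1}(\omega),&{\cal N}=-\nu .
\end{cases}
\label{eq:therm}
\ee

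\section{Results}
\label{sec:results}

\paragraph{The low energy cross-section:}
For arbitrary charges and $\omega\to0$ we have
$\sigma_j={\cal F}_j\sigma_j^{(0)}$. Eqs.~\ref{eq:FD} and~\ref{eq:hor} give
the same dependence on $j$ in the two parities:
\be
{\cal F}_j=a_2+\frac{j-1}{j+2}\,a_1+\frac{j(j-1)}{(j+1)(j+2)}\,a_0 .
\label{eq:F}
\ee
In the polar sector the coefficients are the squares of the mass, the gauge
charges and the dilaton charges:
\be
a_2=\frac{M^2}{b^2},\qquad a_1=\frac1{4b^2}\sum_iQ_i^2,\qquad
a_0=\frac1{4b^2}\sum_i(q_i-M)^2 .
\label{eq:Fpol}
\ee
In the axial sector, with $t_i=\tanh\delta_i$ and
$\gamma=\prod_i\cosh\delta_i$,
\be
\begin{aligned}
a_2&=\gamma^2(1+\epsilon t_1t_2t_3t_4)^2,\\
a_1&=\gamma^2\sum_i\Big(t_i+\epsilon\prod_{l\neq i}t_l\Big)^2,\\
a_0&=\gamma^2\big[(t_1t_2+\epsilon t_3t_4)^2+(t_1t_3+\epsilon t_2t_4)^2
+(t_1t_4+\epsilon t_2t_3)^2\big].
\end{aligned}
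\label{eq:Fax}
\ee
The total cross-section for a graviton of definite helicity is dominated by
$j=2$:
\be
\sigma_{\rm abs}(\omega\to0)=\frac{\beta_H\mu^5\omega^4}{1440}\cdot
\frac{{\cal F}_2^{\rm pol}+{\cal F}_2^{\rm ax}}{2}.
\ee
The first factor is the value given in~\cite{cl}.

\paragraph{Special cases:}
For vanishing charges both factors ${\cal F}_j$ equal one, and we recover
the Schwarzschild cross-section $\frac{16}{45}AM^4\omega^4$~\cite{page}.
For four equal charges eq.~\ref{eq:oct} reduces to
$4Z^6[(L-2)Z^2+6MZ-4Q^2]$. The two nonzero roots are the poles of the known
polar potentials of the Reissner--Nordstr\"om black hole~\cite{chandra}.

For pairwise equal charges and $\epsilon=-1$, eqs.~\ref{eq:Fpol}
and~\ref{eq:Fax} agree term by term. This is a check, since they were
derived by unrelated methods, and it is consistent with the relation
between the parities found in~\cite{chandra,prw2}. For general charges the
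parities differ. With a single charge and $s=\sinh\delta_1$, for example,
\[
(a_2,a_1,a_0)^{\rm pol}-(a_2,a_1,a_0)^{\rm ax}
=s^4\,(\tfrac14,\,1,\,\tfrac34).
\]

\paragraph{The dilute gas spectrum:}
When $t_1,t_2,t_3\to1$ the eight squares in eq.~\ref{eq:Fax} become equal.
Then
\be
{\cal F}_j^{\rm ax}=\frac{2(4j^2-1)}{(j+1)(j+2)}\,
\gamma^2(1+\epsilon t_4)^2 .
\ee
For $\epsilon=-1$ we have $\gamma(1-t_4)=\beta_L/2\pi\mu$, and
eqs.~\ref{eq:Nval} and~\ref{eq:therm} give eq.~\ref{eq:main}. For
$\epsilon=+1$ the same formula holds with $\beta_R$ and $\beta_L$
exchanged. In the leading partial wave the emission rate of the BPS family,
summed over polarizations, is
\be
\Gamma^{j=2}_{\rm em}=\frac{\mu^3\beta_L^2\omega^3}{2304\,\pi^2}
\Big[1+\Big(\frac{\beta_R\omega}{4\pi}\Big)^2\Big]
\frac{\beta_R\omega/2}{e^{\beta_R\omega/2}-1}\,
\frac{\beta_L\omega/2}{e^{\beta_L\omega/2}-1}\,\frac{d^3k}{(2\pi)^3}.
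\ee
It exceeds the rate computed from eq.~\ref{eq:cl} by a factor of order
$(\beta_L/\mu)^2$. Its polynomial in $\beta_R\omega$ has degree two instead
of four.

\section{Microscopic Interpretation}
\label{sec:micro}

The Hawking temperature cancels from the emission rate, which is a product
of a right-moving and a left-moving factor. The main qualitative conclusion
of~\cite{cl} therefore survives the inclusion of mixing. The operator
responsible for the emission is different, however. In the BPS family it
has
\be
(h_R,h_L)=(j,\,j-1).
\ee
The equality $h_R=j$ is the condition for a chiral primary of the $(4,0)$
superconformal algebra. A tower with these weights is part of the known
spectrum of supergravity on $AdS_3\times S^2$~\cite{ads}. That spectrum
does not say which operators a graviton in the asymptotically flat region
couples to, or how strongly. Eq.~\ref{eq:main} identifies the dominant
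tower and gives the coefficient.

The difference $h_R-h_L$ is one, although the emitted particle has spin
two. Thus the rule $h_R-h_L=s$ of~\cite{cl} does not extend to the graviton
of supergravity. The reason can be seen in eq.~\ref{eq:vec}. The channel
that reaches the horizon most easily has graviton, photon and axion
components of comparable size, so it has no definite four-dimensional spin.

\section{Concluding Remarks}
\label{sec:end}

We end with the cases that this paper does not settle.
\begin{itemize}
\item We assumed $j\geq2$ and $\omega\neq0$. This covers all gravitational
radiation. The polar modes with $j=0,1$ have a residual gauge freedom, and
our completeness and stability statements do not include them.
\item Fermions were not treated. The formulae of~\cite{cl} for minimally
coupled spin-$\frac12$ and spin-$1$ spectator fields are not affected by
our results.
\item The background is static. The results of~\cite{hintz,zhou} suggest
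that the rotating four-charge black hole may also be tractable. Any such
separation must reproduce eqs.~\ref{eq:master} and~\ref{eq:H}, up to a
change of master variables, when the rotation is turned off.
\end{itemize}

\end{document}
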